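\documentclass[oneside,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Fil}{\mathsf{F}}
\newcommand{\VG}{\mathcal{VG}}
\newcommand{\grVG}{\mathsf{VG}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\sgn}{sgn}

\title[Varchenko--Gelfand algebras and twists]{Varchenko--Gelfand algebras over arbitrary rings and twists of oriented matroids}
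\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yagi and Yoshinaga showed that the Varchenko--Gelfand (VG) algebra of a real arrangement that is generic in codimension $2$ determines its oriented matroid, if the coefficients form an integral domain of characteristic different from $2$. They asked what happens to the filtered algebra in characteristic $2$.

We give a complete answer for generic arrangements of every rank. Two of them have isomorphic filtered VG algebras in characteristic $2$ exactly when their oriented matroids are related by a sequence of explicit operations, which we call twists. It follows that all generic arrangements of $n$ hyperplanes and rank $r$ can be reconstructed if and only if $n\leq 9$ or $\min(r,n-r)\leq 2$.

We also find the optimal coefficient hypothesis in the theorems of Yagi and Yoshinaga: they hold over a commutative ring $R$ if and only if $2\neq 0$ in $R$.
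\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Varchenko--Gelfand algebra $\VG(\A)_R$ of a real central arrangement $\A$ consists of the functions from the set of chambers to a commutative ring $R$ \cite{VG}. It is filtered by polynomial degree in the Heaviside functions, and we write $\grVG^\bullet(\A)_R$ for the associated graded algebra. Both depend only on the oriented matroid of $\A$, and both are defined for every oriented matroid \cite{GR,Cor}.

Yagi and Yoshinaga \cite[Theorems 3.6 and 5.3]{YY} proved that each of these algebras determines the oriented matroid, up to relabeling and reorientation, under two hypotheses:
\begin{itemize}
\item $\A$ is \emph{generic in codimension $2$}, that is, any three of its hyperplanes are independent;
\item $R$ is an integral domain of characteristic different from $2$.
\end{itemize}
They conjectured that the first hypothesis is unnecessary. Liu \cite{Liu} disproved this by means of Cremona transformations.

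This paper concerns the second hypothesis. Over $\F_2$ the graded algebra is the Orlik--Solomon algebra, so it forgets the orientation. The filtered algebra does not, and \cite[Question 5.7]{YY} asks whether it determines the oriented matroid. Liu's examples show that it does not in general, but they are not generic in codimension $2$. We determine exactly what this algebra remembers when $\A$ is \emph{generic}, meaning that its oriented matroid is uniform. In rank $3$ this is the whole class considered in \cite{YY}.

Let $\A$ be generic of rank $r$, with hyperplanes indexed by $E$. Any $r-2$ hyperplanes meet in a projective line, on which the other hyperplanes are cyclically ordered. Suppose that $E=\{p\}\sqcup A\sqcup\{q\}\sqcup B$, and that on every such line the hyperplanes appear in the order $p,A,q,B$. The \emph{twist} along $A$ multiplies the sign of each basis $I$ by $(-1)^{\binom{|I\cap A|}{2}}$. Its effect is to reverse $A$ on every line (see \S\ref{subsec:twist}). All oriented matroids in this paper are simple.

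\begin{theorem}[Theorem \ref{thm:class}]\label{thm:A}
Let $R$ be a nonzero commutative ring in which $2=0$. Let $M$ and $M'$ be oriented matroids, with $M$ uniform. Then $\VG(M)_R\simeq\VG(M')_R$ as filtered $R$-algebras if and only if $M'$ is isomorphic to an oriented matroid obtained from $M$ by a sequence of twists. In that case, $M'$ is realizable if and only if $M$ is.
\end{theorem}

This gives the exact range in which the filtered theorem of \cite{YY} survives in characteristic $2$ for generic arrangements.

\begin{theorem}[Theorem \ref{thm:range}]\label{thm:B}
Let $R$ be as in Theorem \ref{thm:A}. The filtered VG algebra determines the oriented matroid of every generic arrangement of $n$ hyperplanes and rank $r$ if and only if $n\leq 9$ or $\min(r,n-r)\leq 2$.
\end{theorem}

Over all other rings, both theorems of \cite{YY} hold without exception.

\begin{theorem}[Theorem \ref{thm:rings}]\label{thm:C}
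Let $R$ be a commutative ring in which $2\neq 0$. Let $M$ and $M'$ be oriented matroids, with $M$ generic in codimension $2$. If their graded VG algebras over $R$, or their filtered VG algebras over $R$, are isomorphic, then $M\simeq M'$.
\end{theorem}

By Theorem \ref{thm:B}, the conclusion of Theorem \ref{thm:C} fails for every ring with $2=0$. For example, the graded algebra of a generic arrangement remembers only $n$ and $r$ over $\Z/2$, but the entire oriented matroid over $\Z/4$. We do not classify non-generic arrangements in characteristic $2$. For them we prove only a sufficient condition for reconstruction (Proposition \ref{prop:rigid}).

The filtered argument of \cite{YY} recognizes the Heaviside functions as the nonconstant idempotents of degree one. Over $\F_2$ every function is idempotent. We therefore work dually, with the directions of the edges of the tope graph, and constrain them by the cyclic orders on lines. This is done in \S\ref{sec:filtered}, after the preliminaries in \S\ref{sec:prel}. Theorems \ref{thm:A} and \ref{thm:B} are proved in \S\ref{sec:twists}, and Theorem \ref{thm:C} in \S\ref{sec:graded}.

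\section{Preliminaries}\label{sec:prel}

\subsection{Oriented matroids}

Our reference for this subsection is \cite{OM}. Throughout, $M$ is a simple oriented matroid of rank $r$ on a set $E$ of size $n$, with chirotope $\chi$ and set of topes $T=T(M)\subset\{\pm1\}^E$. Isomorphism means equality up to relabeling and reorientation.

The set $T$ satisfies $T=-T$ and determines $M$. The tope graph is connected, and every element of $E$ separates some pair of adjacent topes. The topes of a deletion are the restrictions of the topes of $M$. If $X$ is independent and $M/X$ has no loops, then every vector in $\{\pm1\}^E$ that restricts to a tope of $M/X$ is a tope of $M$.

In rank $2$, one can reorient so that $\chi(a,b)=1$ for $a<b$ in some linear order. The resulting cyclic order is unique up to reversal, and the linear order may start at any element. It is the order in which the elements are crossed, twice each, along the tope graph.

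For uniform oriented matroids we use two more facts. First, an alternating sign map $\chi$ that is nonzero on all $r$-tuples of distinct elements is a chirotope if and only if $\chi(X,\cdot,\cdot)$ is a chirotope of rank $2$ on $E\setminus X$ for every $(r-2)$-tuple $X$ of distinct elements \cite[Theorem 3.6.2]{OM}. Second, $t\in\{\pm1\}^E$ is a tope if and only if it agrees outside $Z$ with a cocircuit $\pm\chi(Z,\cdot)$, where $|Z|=r-1$. Since a tope is a composition of such cocircuits, $Z$ can be chosen to avoid any given element.

\subsection{VG algebras}

Let $\VG(M)_R=R^T$. The Heaviside function $x_i$ equals $1$ where $t_i=1$ and $0$ elsewhere. The submodule $\Fil^k$ is spanned by the monomials $x_J=\prod_{i\in J}x_i$ with $|J|\leq k$, and $\grVG^k(M)_R=\Fil^k/\Fil^{k-1}$. Given a linear order on $E$, a \emph{broken circuit} is a circuit with its least element removed.

\begin{proposition}[\cite{VG,GR,Cor}; see also \cite{Mos,DPW}]\label{prop:pres}
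The monomials $x_J$ such that $|J|\leq k$ and $J$ contains no broken circuit form a basis of $\Fil^k$, and $\Fil^r=\VG(M)_R$. Moreover $\grVG^\bullet(M)_R=\Lambda/\I$, where $\Lambda=R[x_i: i\in E]/(x_i^2: i\in E)$ and the ideal $\I$ is generated by the elements
\[
\rho_\sigma=\sum_{p\in C}\sigma_p\,x_{C\setminus\{p\}},
\]
for signed circuits $\sigma$ with support $C$.
\end{proposition}

The statement over $\Z$ implies the statement over every $R$, and shows that both algebras commute with base change. For $R\neq0$, we obtain the following facts about the graded algebra. For (G1) and (G2), order $E$ so that $J$ or $C$ comes first.
\begin{itemize}
\item[(G1)] $x_J\neq0$ if and only if $J$ is independent.
\item[(G2)] For a circuit $C$, the monomials $x_{C\setminus\{p,q\}}$, indexed by the pairs $\{p,q\}\subset C$, are linearly independent. The linear relations among the $x_{C\setminus\{p\}}$ are the multiples of $\rho_\sigma$.
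\item[(G3)] The top degree is $r$, and $\grVG^k$ has rank $\binom nk$ if and only if no circuit has at most $k+1$ elements $(k\leq n)$. So the algebra determines $n$, $r$, and whether $M$ is uniform.
\end{itemize}

\subsection{Related work}

Proudfoot \cite{Pro} identified the mod $2$ equivariant cohomology of the complexified complement with the deformation of $\grVG^\bullet(\A)_{\F_2}$ into $\VG(\A)_{\F_2}$. He showed by examples that it is not a matroid invariant.

The modules used below are a projective version, in arbitrary rank, of the modules of planar point sets studied by Bouvel, F\'eray, Goaoc and Koechlin \cite{BFGK}. They also proved a planar counterpart of the realizability statement in Lemma \ref{lem:rescale}. Modules with two elements are the classical inseparable pairs \cite[\S7.8]{OM}. Lemma \ref{lem:circular} is the uncrossing argument behind the cactus representation of minimum cuts \cite{DKL}.

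The word ``twist'' is borrowed from Whitney's $2$-isomorphism theorem for graphs. On sign vectors, a twist is given by a formula of the same kind as Liu's Cremona map \cite{Liu}, although it applies to different arrangements.

\section{From filtered VG algebras to cyclic orders}\label{sec:filtered}

\subsection{Affine equivalence of tope sets}

Identify the group $\{\pm1\}^E$ with $V=\F_2^E$. Write $e_i$ for the standard basis vectors and $e_S=\sum_{i\in S}e_i$. An \emph{equivalence} from $M$ to an oriented matroid $M'$ on $E'$ is an affine bijection $\psi:\F_2^E\to\F_2^{E'}$ with $\psi(T(M))=T(M')$.

\begin{proposition}\label{prop:affine}
Let $R\neq0$. If $\VG(M)_R\simeq\VG(M')_R$ as filtered algebras, then there is an equivalence from $M$ to $M'$. The converse holds if $2=0$ in $R$.
\end{proposition}

\begin{proof}
After base change, we may assume that $R$ is a field. The isomorphism permutes primitive idempotents, so it comes from a bijection $\psi:T(M)\to T(M')$. For $j\in E'$, the function $x'_j\circ\psi$ takes values in $\{0,1\}$ and has the form $c+\sum_i c_ix_i$. Along an edge of the tope graph in direction $i$, its value changes if and only if $c_i\neq0$. The tope graph is connected. Hence, viewed as an $\F_2$-valued function, $x'_j\circ\psi$ equals $\sum_{c_i\neq0}x_i$ plus a constant. Thus $\psi$ extends to an affine map. It is bijective because $T(M')$ affinely spans $\F_2^{E'}$ and $|E'|=n$.

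If $2=0$, pullback by an equivalence identifies the two modules $\Fil^1$, and these generate the filtrations.
\end{proof}

Suppose that $M$ is connected and $n\geq3$. Translation by $e_S$ is reorientation of $S$. If it preserves $T$, then every circuit is contained in $S$ or disjoint from $S$, so $S=\emptyset$ or $S=E$. Therefore the linear part $d\psi$ of an equivalence sends $e_E$ to $e_{E'}$.

Put $W=V/\langle e_E\rangle$, and keep the notation $e_S$ for classes in $W$. The \emph{frame} of $\psi$ is the family
\[
v_j=(d\psi)^{-1}(e_j)\in W\qquad(j\in E').
\]
These $n$ vectors span $W$, and $\sum_jv_j=0$ is their only nontrivial linear relation. In particular they are distinct and nonzero.

\begin{lemma}\label{lem:frame}
If the frame of $\psi$ is $\{e_i: i\in E\}$, then $M\simeq M'$.
\end{lemma}

\begin{proof}
After relabeling, $\psi(t)=t+t_0+f(t)e_E$ for some $t_0\in V$ and some linear form $f$. As $T+e_E=T$, we get $T(M')\subset T+t_0$. The two sets have the same size, so $M'$ is a reorientation of $M$.
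\end{proof}

\subsection{Lines and modules}

\begin{definition}
A \emph{line} of $M$ is a set $X\subset E$ of size $r-2$ such that $X\cup\{a,b\}$ is a basis for all distinct $a,b\notin X$. The contraction $M/X$ then orders $E\setminus X$ cyclically. A set $S\subset E$ is a \emph{module} if $S\setminus X$ is a cyclic interval for every line $X$. The empty set and the whole of $E\setminus X$ count as intervals.
\end{definition}

The complement of a module is a module. The following lemma is the link between the algebra and the cyclic orders.

\begin{lemma}\label{lem:key}
Let $\psi$ be an equivalence from $M$ to $M'$, let $j\in E'$, and write $(d\psi)^{-1}(e_j)=e_S\in V$. Then $S$ is a module of $M$.
\end{lemma}

\begin{proof}
Suppose that $S\setminus X$ is not an interval on the line $X$. Let $a_1,\dots,a_m$ be the cyclic order on $E\setminus X$. Choose topes $u_0,\dots,u_m$ of $M/X$ with $u_k=u_{k-1}+e_{a_k}$, and regard them as vectors of $V$ supported on $E\setminus X$. Let $L\subset V$ be spanned by $e_E$ and the $e_i$ with $i\in X$. Then $\dim L=r-1$, and the cosets $u_1+L,\dots,u_m+L$ are distinct and contained in $T$.

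Let $K$ be the set of $k\in\{1,\dots,m\}$ such that exactly one of $a_k,a_{k+1}$ lies in $S$, where $a_{m+1}=a_1$. Then $|K|$ is even and positive. Grouping its elements into consecutive pairs gives
\begin{equation}\label{eq:sum}
\sum_{k\in K}u_k\in e_S+L.
\end{equation}
Put $D=\bigcup_{k\in K}(u_k+L)$ and fix $t_0\in D$. Each $u_k+u_l$ is the indicator vector of an interval, whereas $S\setminus X$ is not an interval. Hence $t_0+e_S\notin D$.

The indicator function of $\{t_0,t_0+e_S\}$ depends only on the coordinates of $\psi(t)$ other than the $j$-th. The deletion $M'\setminus j$ has rank at most $r$, by Proposition \ref{prop:affine} and (G3). Applying Proposition \ref{prop:pres} to it, we find a polynomial function $f:V\to\F_2$ of degree at most $r$ that is invariant under translation by $e_S$ and agrees with this indicator on $T$. In particular $\sum_{t\in D}f(t)=1$.

The function $F(t)=\sum_{u\in L}f(t+u)$ is an $(r-1)$-fold difference of $f$, so it is affine. It is invariant under $L$ and $e_S$, so its linear part $dF$ vanishes on $e_S+L$. Since $|K|$ is even, \eqref{eq:sum} gives
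\[
\sum_{t\in D}f(t)=\sum_{k\in K}F(u_k)=dF\Bigl(\sum_{k\in K}u_k\Bigr)=0,
\]
a contradiction.
\end{proof}

This already gives a reconstruction criterion that does not require uniformity.

\begin{proposition}\label{prop:rigid}
Let $M$ be connected with $n\geq3$, and suppose that it has no module $S$ with $2\leq|S|\leq n-2$. Then its filtered VG algebra over any nonzero ring determines it up to isomorphism.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:key}, the frame of any equivalence consists of $n$ distinct vectors $e_i$. Apply Proposition \ref{prop:affine} and Lemma \ref{lem:frame}.
\end{proof}

\section{Generic arrangements and their twists}\label{sec:twists}

In \S\ref{subsec:cross} and \S\ref{subsec:twist}, $M$ is uniform and $2\leq r\leq n-2$. Thus $M$ is connected, and every set of size $r-2$ is a line.

\subsection{Crossing modules}\label{subsec:cross}

For distinct $a,a'\in E$ and a set $Z\subset E\setminus\{a,a'\}$ of size $r-1$, put
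\[
h_{aa'}(Z)=\chi(Z,a)\chi(Z,a').
\]
The pair $\{a,a'\}$ separates the pair $\{b,b'\}$ on a line $X$ exactly when their cross-ratio is negative, that is, when
\begin{equation}\label{eq:sep}
h_{aa'}(X\cup\{b\})=-h_{aa'}(X\cup\{b'\}).
\end{equation}
Two sets $S,S'$ \emph{cross} if their four \emph{corners} $S\cap S'$, $S\setminus S'$, $E\setminus(S\cup S')$ and $S'\setminus S$ are nonempty.

\begin{lemma}\label{lem:modules}
Let $S$ and $S'$ be modules.
\begin{itemize}
\item[(1)] If $S\cup S'\neq E$, then $S\cap S'$ is a module. If $S\cap S'\neq\emptyset$, then $S\cup S'$ is a module. In particular, the corners of crossing modules are modules.
\item[(2)] Of the three ways to divide four elements into two pairs, at most two are induced by a module and its complement.
\item[(3)] If $Y,Y'$ are $k$-tuples of distinct elements of $S$, then $\chi(Y,Z)\chi(Y',Z)$ is the same for all $(r-k)$-tuples $Z$ of distinct elements of $E\setminus S$.
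\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:sep}, a set $Q$ is a module if and only if, for all distinct $a,a'\in Q$, the function $h_{aa'}$ is invariant under permutations of $E\setminus Q$. If $E\setminus S$ and $E\setminus S'$ meet, their symmetric groups generate the symmetric group of their union. This proves the first claim of (1), and the others follow by taking complements.

For (2), choose a line disjoint from the four elements. On it, one of the three divisions consists of two pairs that separate each other.

The invariance of $h_{aa'}$ gives (3) when $Y$ and $Y'$ differ in one entry. The general case follows by changing and permuting entries.
\end{proof}

Let $(U_1,\dots,U_m)$, with $m\geq4$, be a cyclically ordered partition of $E$ into nonempty parts. An \emph{arc} is a union of cyclically consecutive parts. The partition is \emph{circular} if all arcs are modules. Equivalently, on each line $X$ the nonempty sets $U_k\setminus X$ are intervals that follow one another in the given cyclic order. By Lemma \ref{lem:modules}(1), it suffices that all the sets $U_k\cup U_{k+1}$ be modules.

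\begin{lemma}\label{lem:circular}
Let $S$ be a module crossed by another module. There is a circular partition with the following properties.
\begin{itemize}
\item $S$ and $E\setminus S$ are arcs, each with at least two parts.
\item For every module $Q$ that is not an arc, either $Q$ or $E\setminus Q$ is contained in one part.
\end{itemize}
\end{lemma}

\begin{proof}
The four corners form a circular partition with the first property. Divide parts into two consecutive parts for as long as the partition can be kept circular. By Lemma \ref{lem:modules}(2), a module that is a union of parts is an arc. So if the second property fails, some module $Q$ crosses a part, say $U_1$.

Suppose that $Q$ also divides another part $U_k$. Then $Q$ crosses $U_k$, so $Q\cup U_k$ and $Q\setminus U_k$ are modules. Choose $c$ in a third part. Replace $Q$ by $Q\setminus U_k$ if $c\in Q$, and by $Q\cup U_k$ otherwise. The new module still crosses $U_1$. We may therefore assume that $Q$ divides no other part.

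Now $Q\setminus U_1$ and $Q\cup U_1$ are arcs different from $\emptyset$ and $E$. Reversing the cyclic order if necessary, we have $Q\setminus U_1=U_2\cup\dots\cup U_l$ with $2\leq l<m$. By Lemma \ref{lem:modules}(1), the sets
\begin{align*}
(U_1\cap Q)\cup U_2&=Q\cap(U_1\cup U_2),\\
U_m\cup(U_1\setminus Q)&=(E\setminus Q)\cap(U_m\cup U_1)
\end{align*}
are modules. Hence $(U_1\setminus Q,\,U_1\cap Q,\,U_2,\dots,U_m)$ is circular, a contradiction.
\end{proof}

\subsection{Twists}\label{subsec:twist}

\begin{lemma}\label{lem:rescale}
Let $S$ be a module and $g:\{0,\dots,r\}\to\{\pm1\}$. Then
\[
\chi_g(I)=g(|I\cap S|)\,\chi(I)
\]
is a uniform chirotope, and it is realizable if $\chi$ is. On a line $X$ with $|X\cap S|=k$, the cyclic order is unchanged if $g(k)=g(k+2)$. Otherwise the interval $S\setminus X$ is reversed.
\end{lemma}

\begin{proof}
Reorient $M/X$ so that its chirotope is given by a linear order beginning with $S\setminus X$. Up to a global sign and reorientation of $S$, the map $\chi_g(X,\cdot,\cdot)$ differs from $\chi(X,\cdot,\cdot)$ by the factor $g(k)g(k+2)$ on pairs inside $S$. So it is the chirotope of the stated order. As $X$ is arbitrary, $\chi_g$ is a chirotope.

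Let $\alpha_1,\dots,\alpha_n\in\R^r$ realize $\chi$, numbered so that $S$ comes first. Let $Y_k$ list the first $k$ indices and $Z_k$ the last $r-k$ indices. By uniformity, the corresponding vectors span complementary subspaces for each $k$. We can thus choose positively oriented coordinates such that, for all $k$, these subspaces are spanned by the first $k$ and the last $r-k$ coordinate vectors.

Let $Y$ be a $k$-tuple in $S$ and $Z$ an $(r-k)$-tuple outside $S$, both with distinct entries. Write $a(Y)$ for the minor of $Y$ in the first $k$ coordinates, and $b(Z)$ for the minor of $Z$ in the last $r-k$ coordinates. We have $\det(Y,Z)=a(Y)b(Z)$ if $Y=Y_k$ or $Z=Z_k$. Lemma \ref{lem:modules}(3) therefore gives, in general,
\[
\chi(Y,Z)=\chi(Y,Z_k)\chi(Y_k,Z_k)\chi(Y_k,Z)=\sgn\bigl(a(Y)b(Z)\bigr).
\]
Multiply the $i$-th coordinate of each vector in $S$ by $g(i-1)g(i)\eps^i$. By Laplace expansion, the lowest-order term of the new determinant of $(Y,Z)$ is
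\[
g(0)g(k)\,a(Y)b(Z)\,\eps^{k(k+1)/2}.
\]
For small $\eps>0$ the new vectors realize $g(0)\chi_g$.
\end{proof}

\begin{definition}
A \emph{twisting partition} is a circular partition of the form $(\{p\},A,\{q\},B)$. The \emph{twist} $M^A$ is the oriented matroid with chirotope
\[
\chi^A(I)=(-1)^{\binom{|I\cap A|}{2}}\chi(I).
\]
Outside the range $2\leq r\leq n-2$ there are, by convention, no twists.
\end{definition}

By Lemma \ref{lem:rescale}, the twist reverses $A$ on every line and preserves realizability. The same partition is twisting for $M^A$, and $(M^A)^A=M$.

\begin{proposition}\label{prop:twist}
There is an equivalence from $M$ to $M^A$ whose frame is
\[
v_p=e_{A\cup\{p\}},\qquad v_q=e_{A\cup\{q\}},\qquad v_i=e_i\quad(i\neq p,q).
\]
\end{proposition}

\begin{proof}
On a line disjoint from $\{p,q,b,b'\}$, the pair $\{p,q\}$ separates $\{b,b'\}$ exactly when one of $b,b'$ is in $A$ and the other is in $B$. By \eqref{eq:sep}, $h_{pq}(Z)(-1)^{|Z\cap A|}$ is therefore constant. Reorienting $q$ if necessary, we may assume that
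\begin{equation}\label{eq:h}
h_{pq}(Z)=(-1)^{|Z\cap A|}.
\end{equation}
Write signs multiplicatively. Put $\delta_i=1$ for $i\in A$ and $\delta_i=0$ otherwise, and define
\[
\tau(t)_i=(t_pt_q)^{\delta_i}\,t_i.
\]
This is a linear involution of $V$. It adds $e_A$ to $e_p$ and to $e_q$, and fixes the other $e_i$. The number of topes of a uniform oriented matroid depends only on $n$ and $r$, so it suffices to show that $\tau(T)\subset T(M^A)$.

Let $t\in T$. Since $\tau(-t)=-\tau(t)$, we may assume that $t_i=\chi(Z,i)$ for all $i\notin Z$, where $|Z|=r-1$ and $q\notin Z$. Put $k=|Z\cap A|$. Then
\begin{equation}\label{eq:cocircuit}
\chi^A(Z,i)=(-1)^{\binom k2}(-1)^{k\delta_i}\chi(Z,i).
\end{equation}
If $t_pt_q=(-1)^k$, this shows that $\tau(t)$ agrees with $\pm\chi^A(Z,\cdot)$ outside $Z$, so it is a tope of $M^A$.

Suppose that $t_pt_q=-(-1)^k$. By \eqref{eq:h} we have $p\in Z$, so we may take $Z=(X,p)$. Put $Z'=(X,q)$. We claim that
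\[
t_i=(-1)^{k+\delta_i}\chi(Z',i)\qquad(i\notin Z').
\]
For $i\neq p$ this is \eqref{eq:h} applied to $X\cup\{i\}$. For $i=p$ it follows from $t_p=-(-1)^k\chi(X,p,q)$. Consequently $\tau(t)_i=(-1)^k(-1)^{k\delta_i}\chi(Z',i)$ outside $Z'$. By \eqref{eq:cocircuit} for $Z'$, the vector $\tau(t)$ is again a tope of $M^A$.
\end{proof}

\subsection{The classification}

\begin{theorem}\label{thm:class}
Let $R\neq0$ satisfy $2=0$, and let $M$ be uniform. Then $\VG(M)_R\simeq\VG(M')_R$ as filtered algebras if and only if a sequence of twists takes $M$ to an oriented matroid isomorphic to $M'$. In that case $M'$ is realizable if and only if $M$ is.
\end{theorem}

The idea is to view the frames of $M$ and $M'$ as two Hamilton cycles in one complete graph. A twist reverses a segment of the first cycle.

\begin{proof}
The ``if'' part follows from Propositions \ref{prop:twist} and \ref{prop:affine}. The statement on realizability follows from Lemma \ref{lem:rescale}.

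Suppose that the algebras are isomorphic. By (G3), $M'$ is uniform with the same $n$ and $r$. If $r\leq1$ or $n\leq r+1$, then $M'\simeq M$. So let $2\leq r\leq n-2$, and choose an equivalence with frame $(v_j)_{j\in E'}$. By Lemma \ref{lem:key}, $v_j=e_{S_j}$ for modules $S_j$.

We use induction on the number of $v_j$ that are not among the $e_i$. If there are none, Lemma \ref{lem:frame} applies. Otherwise, fix $j_0$ such that $S=S_{j_0}$ satisfies $2\leq|S|\leq n-2$. For $Q\subsetneq E$, let $W_Q\subset W$ be the span of the $e_i$ with $i\in Q$. It has dimension $|Q|$.

\emph{Step 1: some $S_j$ crosses $S$.}
Otherwise every $v_j$ lies in $W_S$ or in $W_{E\setminus S}$. Put $J=\{j: v_j\in W_S\}$, which contains $j_0$. Then
\[
\sum_{j\in J}v_j=\sum_{j\notin J}v_j\in W_S\cap W_{E\setminus S}=\{0,v_{j_0}\}.
\]
The frame has only one relation, so $J=E'$ or $J=\{j_0\}$. The whole frame then lies in $W_S$ or in $W_{E\setminus S}$. This is impossible, since it spans $W$ and $\dim W=n-1$.

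\emph{Step 2: two Hamilton cycles.}
Take a circular partition $(U_1,\dots,U_m)$ for $S$ as in Lemma \ref{lem:circular}. Put $u_k=e_{U_k}$, and let $W_0$ be the span of the $u_k$. Identify $W_0$ with the space of even subsets of $\Z/m$ by sending $u_k$ to $\{k-1,k\}$. The vectors of the nonempty proper arcs become the edges of the complete graph $K_m$, and the $u_k$ form a Hamilton cycle $\Gamma$. Call the part $U_k$ and the edge $u_k$ \emph{large} if $|U_k|\geq2$.

Let $J_0$ be the set of $j$ such that $S_j$ is an arc. It contains $j_0$. Every other $v_j$ lies in $W_{U_k}\setminus W_0$ for a unique large part $U_k$. Let $J_k$ be the set of these $j$. We have
\[
W/W_0=\bigoplus_{U_k\text{ large}}W_{U_k}/\langle u_k\rangle.
\]
The images of the $v_j$ with $j\in J_k$ span the $k$-th summand and sum to zero, so $|J_k|\geq|U_k|$. Since $J_k\neq E'$, these $v_j$ are linearly independent in $W_{U_k}$. Therefore
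\[
|J_k|=|U_k|\qquad\text{and}\qquad\sum_{j\in J_k}v_j=u_k.
\]
It follows that the $v_j$ with $j\in J_0$, together with the large edges, are $m$ edges of $K_m$ whose sum is zero and which satisfy no other relation. They form a Hamilton cycle $\Gamma'$. It contains the edge $e_S$, which is not in $\Gamma$.

\emph{Step 3: twisting $\Gamma$ into $\Gamma'$.}
Two disjoint edges of $\Gamma$ that are not large correspond to parts $\{p\}$ and $\{q\}$. With the two arcs $A,B$ between them, they form a twisting partition. The twist reverses $A$ on every line. Hence listing the parts inside $A$ in reverse order gives a circular partition for $M^A$.

Identify the space $W$ of $M^A$ with that of $M$ by Proposition \ref{prop:twist}. The edges $e_p,e_q$ are replaced by $e_p+e_A$ and $e_q+e_A$, and the other edges are unchanged. So the Hamilton cycle of the new partition is obtained from $\Gamma$ by reversing the segment between the two chosen edges. This operation can be repeated.

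The large edges divide the vertices of $K_m$ into disjoint paths, which we call blocks. An isolated vertex counts as a block. Both $\Gamma$ and $\Gamma'$ traverse all blocks, each in some order and with some directions. Start both cycles with the same block in the same direction. Reversing a consecutive run of the other blocks is an operation of the above kind, unless the run or its complement is a single vertex, in which case the cycle does not change. One such reversal brings any remaining block to the next position, and a second corrects its direction if necessary. Thus a sequence of twists turns $\Gamma$ into $\Gamma'$.

The frame of the composite of these twists consists of the $e_i$ with $i$ in a large part and the $v_j$ with $j\in J_0$. It contains every $v_j$ that was among the $e_i$, and it also contains $v_{j_0}$. The induction hypothesis now applies to the twisted oriented matroid and $M'$.
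\end{proof}

\begin{remark}\label{rem:criterion}
Twists are compatible with relabeling and reorientation. Hence a uniform $M$ is determined by its filtered VG algebra in characteristic $2$ if and only if $M^A\simeq M$ for each of its twisting partitions. For realizable $M$, it makes no difference whether it is compared with real arrangements or with all oriented matroids.
\end{remark}

\subsection{The range of reconstruction}

\begin{theorem}\label{thm:range}
Let $R\neq0$ satisfy $2=0$. If $n\leq9$ or $\min(r,n-r)\leq2$, then every uniform oriented matroid of rank $r$ on $n$ elements is determined by its filtered VG algebra. In all other cases there are two generic arrangements of $n$ hyperplanes in $\R^r$ with isomorphic filtered VG algebras and non-isomorphic oriented matroids.
\end{theorem}

\begin{proof}
If $\min(r,n-r)\leq2$, there is only one uniform oriented matroid up to isomorphism, by the description of rank $2$ and duality. Assume from now on that $3\leq r\leq n-3$.

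Let $n\leq9$, and let $(\{p\},A,\{q\},B)$ be a twisting partition. In $W$ we have $e_{A\cup\{p\}}=e_{B\cup\{q\}}$ and $e_{A\cup\{q\}}=e_{B\cup\{p\}}$. Proposition \ref{prop:twist} and Lemma \ref{lem:frame} give $M^A\simeq M^B$, so we may assume that $|A|\leq3$.

Choose an $(r-1)$-tuple $(X,b)$ outside $A$, and reorient so that $\chi(X,b,a)=1$ for all $a\in A$. Then $A$ lies in an open half-plane of $M/X$, so the condition $\chi(X,a,a')=1$ orders $A$ linearly. Let $\pi$ reverse this order and fix $E\setminus A$. For a $k$-tuple $Y$ in $A$, the sign $\chi(\pi Y,Z)\chi(Y,Z)$ is independent of the tuple $Z$ outside $A$, by Lemma \ref{lem:modules}(3). It is $1$ for $k\leq1$ by our reorientation. It is $-1$ for $k=2$ by the choice of $\pi$, and $-1$ for $k=3$ because $\pi$ is then a transposition. Thus $\chi\circ\pi=\chi^A$, and Remark \ref{rem:criterion} applies.

Now let $n\geq10$. Start with the alternating oriented matroid on $\{1,\dots,n\}$, which is realized by the moment curve. Every line carries the natural cyclic order. Apply Lemma \ref{lem:rescale} to $U=\{2,3,4\}$ and then to $U'=\{n-2,n-1,n\}$, with $g(3)=-1$ and $g(k)=1$ otherwise. We obtain a realizable uniform oriented matroid $M$. On a line $X$ its cyclic order is the natural one, except that the two elements of $U\setminus X$ are exchanged when $|X\cap U|=1$, and likewise for $U'$.

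The choice $p=1$, $A=\{2,3,4,5\}$, $q=6$ gives a twisting partition. So $M^A$ is realizable and has the same filtered algebra as $M$. On every line of $M^A$, the elements appear in the order $1,5,U,6,\dots,n-3,U'$. The pairs
\[
\{1,5\},\quad\{2,3\},\quad\{3,4\},\quad\{n-2,n-1\},\quad\{n-1,n\},
\]
together with $\{i,i+1\}$ for $6\leq i\leq n-4$, are modules of $M^A$. They cover $E$.

In $M$, however, no pair $\{1,i\}$ is a module. Since $1\leq r-2\leq n-5$, we can choose a line $X$ on which $1$ and $i$ are not adjacent, as follows.
\begin{itemize}
\item For $5\leq i\leq n-3$, take $X$ disjoint from $\{1,2,i,n\}$.
\item For $i=3,4$, take $X$ disjoint from $\{1,\dots,5\}$.
\item For $i=2$, take $X$ containing $4$ and disjoint from $\{1,2,3,5\}$. The order then begins $1,3,2,5$.
\end{itemize}
The case $i\in U'$ is symmetric to the case $i\in U$. Isomorphisms preserve modules, so $M\not\simeq M^A$.
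\end{proof}

\section{From graded VG algebras to orientations}\label{sec:graded}

\subsection{Rings in which $2$ is nonzero}

\begin{theorem}\label{thm:rings}
Let $R$ be a commutative ring with $2\neq0$, and suppose that $M$ has no circuit of size $3$. If $\grVG^\bullet(M)_R\simeq\grVG^\bullet(M')_R$ as graded algebras, then $M\simeq M'$. The same conclusion therefore holds if the filtered algebras are isomorphic.
\end{theorem}

As in \cite[\S5]{YY}, which refines an argument of Cordovil \cite{Cor}, we locate the generators through their vanishing squares and then compare circuit relations. The difficulty is that square-zero elements need not be multiples of generators. Over $\Z/4$, for instance, $(x_i+2y)^2=0$ for every $y$. Such perturbations have the same size as the difference between the two signs. We remove their effect by differentiating the circuit relations.

\begin{proof}
Choose a maximal ideal $\m$ containing $\Ann(2)$, and replace $R$ by $R_\m/2\m R_\m$. The element $2$ is nonzero in $R_\m$. It remains nonzero in the quotient, because $1-a$ is a unit for $a\in\m R_\m$. Thus we may assume that $R$ is local with maximal ideal $\m=\Ann(2)$.

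Let $\varphi:\grVG^\bullet(M')_R\to\grVG^\bullet(M)_R$ be an isomorphism, and write
\[
y_j=\varphi(x'_j)=\sum_ic_{ji}x_i.
\]
The squarefree quadratic monomials form a basis of $\grVG^2(M)_R$. So $y_j^2=0$ gives $c_{ji}c_{ji'}\in\m$ for $i\neq i'$. The matrix $(c_{ji})$ is invertible. We may therefore identify $E'$ with $E$ so that the $c_{jj}$ are units and all other entries lie in $\m$. The row sums
\[
w_j=\sum_ic_{ji}
\]
are then units, and $y_j\equiv w_jx_j$ modulo $\m$. By (G1) over $R/\m$, the underlying matroids of $M$ and $M'$ coincide.

Let $C$ be a circuit, with signs $\sigma$ in $M$ and $\sigma'$ in $M'$. We claim that
\begin{equation}\label{eq:claim}
\sigma_p\sigma'_pw_p=\sigma_q\sigma'_qw_q\qquad(p,q\in C).
\end{equation}
Regard the $y_j$ as elements of $\Lambda$, and put $y_J=\prod_{j\in J}y_j$. The element
\[
G=\sum_{p\in C}\sigma'_p\,y_{C\setminus\{p\}}
\]
lies in $\I$. By (G2) over $R/\m$, this proves \eqref{eq:claim} modulo $\m$. If $2\notin\m$, then $\m=0$ and the claim is proved.

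Assume that $2\in\m$. Then $4=0$, and all $w_p$ with $p\in C$ are congruent to one unit $w$ modulo $\m$. Since $\Lambda/\I$ is a free $R$-module,
\begin{equation}\label{eq:mI}
G-w^{|C|-1}\rho_\sigma\in\I\cap\m\Lambda=\m\I.
\end{equation}
Define $R$-linear maps $\partial_i:\Lambda\to\Lambda$ by $\partial_ix_J=x_{J\setminus\{i\}}$ for $i\in J$ and $\partial_ix_J=0$ otherwise. Put $\partial=\sum_i\partial_i$. Checking on monomials gives
\begin{equation}\label{eq:leibniz}
\partial(x_if)=f+x_i\,\partial f-2x_i\,\partial_if.
\end{equation}
We also have
\[
\partial\rho_\sigma=\sum_{\{p,q\}\subset C}(\sigma_p+\sigma_q)\,x_{C\setminus\{p,q\}}\in2\Lambda,
\]
and the same holds for every generator of $\I$. By \eqref{eq:leibniz}, $\partial\I\subset\I+2\Lambda$. As $2\m=0$, it follows that $\partial(\m\I)\subset\I$. Applying $\partial$ to \eqref{eq:mI}, and using $2\m=0$ again to replace $x$'s by $y$'s, we get
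\begin{equation}\label{eq:first}
\partial G\equiv\sum_{\{p,q\}\subset C}w(\sigma_p+\sigma_q)\,y_{C\setminus\{p,q\}}\pmod{\I}.
\end{equation}

On the other hand, for $j\notin J$ formula \eqref{eq:leibniz} gives
\[
\partial(y_jy_J)=w_jy_J+y_j\,\partial y_J-2\sum_ic_{ji}x_i\,\partial_iy_J.
\]
The last term vanishes, since $c_{ji}\in\m$ for $i\neq j$ and $\partial_jy_J\in\m\Lambda$. By induction, $\partial y_J=\sum_{j\in J}w_jy_{J\setminus\{j\}}$. Hence
\begin{equation}\label{eq:second}
\partial G=\sum_{\{p,q\}\subset C}(\sigma'_pw_q+\sigma'_qw_p)\,y_{C\setminus\{p,q\}}.
\end{equation}
The elements $y_{C\setminus\{p,q\}}$ are linearly independent modulo $\I$, by (G2) for $M'$. Comparing \eqref{eq:first} with \eqref{eq:second}, and using $2w=2w_p$, we find
\[
\sigma'_pw_q=(\sigma_p+\sigma_q-\sigma'_q)\,w_p=\sigma_p\sigma_q\sigma'_q\,w_p.
\]
The last equality holds because $a+b-c\equiv abc\pmod4$ for $a,b,c\in\{\pm1\}$. This proves \eqref{eq:claim}.

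Since $2\neq0$, the group $\{\pm1\}$ acts freely on $R^\times$. Choose a representative of each orbit, and let $\eps_i$ be the sign relating $w_i$ to its representative. By \eqref{eq:claim}, $\sigma_p\sigma'_p\eps_p$ is constant on each circuit. So $M'$ is the reorientation of $M$ by $(\eps_i)$.
\end{proof}

\subsection{Concluding remarks}

Theorems \ref{thm:class} and \ref{thm:rings} solve the isomorphism problem for filtered VG algebras of generic arrangements over every commutative ring. In higher rank, uniformity in Theorem \ref{thm:class} cannot be weakened to genericity in codimension $2$. Twists preserve the underlying matroid, and in that larger class the algebra does not determine it. The next example is an instance of the relation between direct sums and parallel connections \cite{EF,Pro}.

\begin{example}
Consider the two lists of eight linear forms on $\R^6$
\begin{gather*}
z_1,\ z_2,\ z_3,\ -z_1-z_2-z_3,\ z_4,\ z_5,\ z_6,\ -z_4-z_5-z_6,\\
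z_1,\ z_2,\ z_3,\ -z_1-z_2-z_3,\ z_4,\ z_5,\ -z_3-z_4-z_5,\ z_6.
\end{gather*}
Both arrangements are generic in codimension $2$, and only the second has a coloop. The topes of the first are the sign vectors that are constant on neither $\{1,2,3,4\}$ nor $\{5,6,7,8\}$. For the second, replace $\{5,6,7,8\}$ by $\{3,5,6,7\}$. Multiplying $t_5,t_6,t_7$ by $t_3t_8$ is an equivalence. So the filtered VG algebras are isomorphic in characteristic $2$.
\end{example}

Twists, this example, and Liu's Cremona maps all fix some coordinates of a sign vector and multiply each other coordinate by a product of two fixed ones. We leave open whether this accounts for the general case.

\begin{question}
Can any two oriented matroids with isomorphic filtered VG algebras over $\F_2$ be joined by a sequence of isomorphisms and of equivalences of this form?
\end{question}

\end{document}
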